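\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newcommand{\pr}[1]{\mathrm{P}\left[ #1 \right]}
\newcommand{\ex}{\mathrm{E}}
\newcommand{\sqf}[1]{\left\| #1 \right\|_{\mathrm{sf}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Sharper Bounds on Rainbow Connectivity\\ of Random Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rainbow edge (vertex) connectivity of a graph is the least number of colours that can be given to its edges (vertices) so that every two vertices are joined by a path with no colour repeated on its edges (internal vertices). We prove that for every fixed $r\ge 3$, both parameters of the random $r$-regular graph on $n$ vertices are with high probability at most $\log n/(\log r-1)$. For edges and large $r$ this is asymptotically half of the bound of Kam\v{c}ev, Krivelevich and Sudakov. For vertices and $r=3$ it answers their question. We also prove lower bounds. They show that for no $r\ge3$ is either parameter asymptotic to the diameter, and that for vertices both terms of $\log r-1$ are optimal as $r$ grows.
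\end{abstract}

\section{Introduction}

A path in an edge-coloured graph is \emph{rainbow} if no colour occurs on it twice. The \emph{rainbow connectivity} $rc(G)$ of a connected graph $G$, defined by Chartrand et al.~\cite{chartrand}, is the least number of colours in an edge colouring under which every two vertices are joined by a rainbow path. The \emph{rainbow vertex connectivity} $rvc(G)$, due to Krivelevich and Yuster \cite{ky}, is defined in the same way from vertex colourings, where only the internal vertices of a path have to differ in colour. Clearly $rc(G)\ge diam(G)$ and $rvc(G)\ge diam(G)-1$.

We study these parameters for $G_{n,r}$, the uniformly random $r$-regular graph on $n$ labelled vertices. Throughout, $r\ge3$ is fixed, $n\to\infty$ with $rn$ even, and \emph{whp} means with probability tending to $1$. Logarithms are natural unless a base is shown. Bollob\'as and Fernandez de la Vega \cite{vega} proved that whp $diam(G_{n,r})=(1+o(1))\frac{\log n}{\log (r-1)}$.

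Frieze and Tsourakakis \cite{ft} gave a polylogarithmic upper bound on $rc(G_{n,r})$. It was suggested that $rc(G_{n,r})$ should whp be equal to the diameter, see \cite[Section 13.1.1]{thesis}. Dudek, Frieze and Tsourakakis \cite{dft} proved that $O(r\log n)$ colours suffice for $r\ge4$, and raised the problem of finding the constant in front of $\log n$. Molloy \cite{molloy} obtained the bound $O(\log n)$ for $r=3$.

The best dependence on $r$ that we know of is due to Kam\v{c}ev, Krivelevich and Sudakov \cite{kks}. They proved that whp $rc(G_{n,r})\le\frac{c\log n}{\log r}$ for $r\ge5$ and $rvc(G_{n,r})\le\frac{c\log n}{\log r}$ for $r\ge28$, with $c$ an absolute constant. Their method splits the graph in two and pays for the diameter of each part, so it needs at least about twice as many colours as the diameter of $G_{n,r}$. They also asked whether $rvc(G_{n,3})$ is logarithmic in $n$.

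Our main theorem replaces $c$ by $1+O(1/\log r)$, and it applies to both parameters and all degrees. Put
$$h_r=\log(r-1)-1+\frac1{r-1}.$$

\begin{theorem}\label{upper}
For every $r\ge3$, whp both $rc(G_{n,r})$ and $rvc(G_{n,r})$ are at most $(1+o(1))\dfrac{\log n}{h_r}$.
\end{theorem}

\noindent Since $h_r>\log r-1>0$, both parameters are whp at most $\frac{\log n}{\log r-1}$.

This bound still exceeds the diameter by a factor $1+\Theta(1/\log r)$. A loss of this order turns out to be unavoidable, and not only in random graphs. Put
$$g_r=\frac12\log\left(1+\left\lfloor r^2/4\right\rfloor\right)=\log r-\log2+O(r^{-2}).$$

\begin{theorem}\label{moore}
Fix $r\ge3$. If $G$ is a connected graph of order $n$ and maximum degree at most $r$, then both $rc(G)$ and $rvc(G)$ are at least $(1-o(1))\dfrac{\log n}{g_r}$.
\end{theorem}

We have $g_r<\log(r-1)$ for every $r\ge3$. Hence $rc(G_{n,r})$ is not even asymptotically equal to the diameter, and the suggestion in \cite{thesis} fails for every degree. The table lists the coefficients of $\log n$, rounded to three decimals. Its last row is what the proof in \cite{kks} gives for $rc(G_{n,r})$ when $n$ is even.

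\begin{center}
\begin{tabular}{l|ccccc}
$r$ & 3 & 4 & 6 & 10 & 100\\ \hline
diameter & 1.443 & 0.910 & 0.621 & 0.455 & 0.218\\
lower bound $1/g_r$ & 1.820 & 1.243 & 0.869 & 0.614 & 0.256\\
upper bound $1/h_r$ & 5.177 & 2.315 & 1.235 & 0.764 & 0.277\\
earlier upper bound $2/\log(r/2-1)$ & -- & -- & 2.885 & 1.443 & 0.514
\end{tabular}
\end{center}

For vertex colourings we can close the gap between the terms $-1$ and $-\log 2$. An \emph{$(n,r,\lambda)$-graph} is an $r$-regular graph of order $n$ whose adjacency eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ satisfy $|\lambda_i|\le\lambda$ for $i\ge2$.

\begin{theorem}\label{expander}
Fix $r\ge3$ and $1\le\lambda\le r$. Every connected $(n,r,\lambda)$-graph $G$ satisfies
$$rvc(G)\ge\frac{(1-o(1))\log n}{\log r-1+\frac52(\lambda/r)^{1/4}}.$$
Moreover, whp
$$\frac{\log n}{\log r-1+3r^{-1/8}}\le rvc(G_{n,r})\le\frac{\log n}{\log r-1}.$$
\end{theorem}

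The idea behind Theorem \ref{upper} is to use a single palette and paths which are considerably longer than the diameter. Two vertices are joined by about $(r-1)^\ell/n$ paths of length $\ell$. Under a random colouring with $q$ colours, each is rainbow with probability $\prod_{i<\ell}(1-i/q)$. The product of these quantities peaks near $\ell=\frac{r-2}{r-1}\,q$, where it is roughly $e^{h_rq}/n$. We turn this count into a proof by a second moment argument on suitably chosen families of overlapping paths.

Several ingredients come from earlier work. Colouring at random while keeping nearby edges distinct, and growing two trees whose vertices are matched in colour-disjoint pairs, are ideas of \cite{ft} and \cite{dft}. Those papers join each matched pair by a single path, whereas we join it by a whole family. A similar term $-1$ occurs in the work of Bradshaw and Mohar \cite{bm} on unions of monochromatic random graphs with logarithmic total degree.

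Section 2 proves the edge versions of Theorems \ref{upper} and \ref{moore}. Section 3 proves their vertex versions and Theorem \ref{expander}.

\section{Edge rainbow connectivity}

\subsection{Rainbow connectivity and maximum degree}

The lower bound rests on one observation. A rainbow path enters a vertex by a colour it has used and leaves by a colour it has not, so the ways in and the ways out have to share the $r$ edges at that vertex. The comparison of a walk with its reversal was suggested by the Carne--Varopoulos bound \cite{carne}. When counting paths, we regard them as directed. Write $\mu=\lfloor r^2/4\rfloor$.

\begin{lemma}\label{count}
Let $G$ have order $n$ and maximum degree at most $r$, and let its edges be coloured with $q$ colours. For $\ell\ge1$, the number of rainbow paths of length $\ell$ is at most $rn\left(\mu^{\ell}\binom q\ell\right)^{1/2}$.
\end{lemma}

\begin{proof}
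Let $P=v_0v_1\dots v_\ell$ be rainbow, and let $S_i$ be the set of colours of its first $i$ edges. For $1\le i<\ell$, let $b_i$ be the number of edges at $v_i$ with colour in $S_i$, and let $a_i$ be the number of other edges at $v_i$. These are positive integers with $a_i+b_i\le r$, so $a_ib_i\le\mu$. Put $\alpha(P)=\prod_i a_i^{-1}$ and $\beta(P)=\prod_i b_i^{-1}$.

Fix a directed edge $v_0v_1$ and extend it at random for $\ell-1$ steps. At each step choose uniformly an edge of an unused colour at the current vertex, and abort if there is none. A rainbow path $P$ starting with $v_0v_1$ is produced with probability $\alpha(P)$. Hence $\sum_P\alpha(P)\le rn$.

Now fix the last directed edge $v_{\ell-1}v_\ell$ and the set $S_\ell$, which together determine $S_{\ell-1}$, and go backwards. Given $v_i$ and $S_i$, choose uniformly an edge at $v_i$ with colour in $S_i$, and abort if there is none. Call its other end $v_{i-1}$, and delete its colour from $S_i$ to get $S_{i-1}$. A rainbow path $P$ with the given last edge and colour set is produced with probability $\beta(P)$. Hence $\sum_P\beta(P)\le rn\binom q\ell$.

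By the Cauchy--Schwarz inequality, $\sum_P\sqrt{\alpha(P)\beta(P)}\le rn\binom q\ell^{1/2}$. Every term of this sum is at least $\mu^{-\ell/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moore} for edges]
Take a rainbow-connecting colouring with $q=rc(G)$ colours. Lemma \ref{count} and the Cauchy--Schwarz inequality give
$$n(n-1)\le rn\sum_{\ell=1}^q\left(\mu^\ell\binom q\ell\right)^{1/2}\le rn\sqrt q\,(1+\mu)^{q/2}.$$
Thus $n-1\le r\sqrt q\,e^{g_rq}$, and so $g_rq\ge\log n-O(\log\log n)$.
\end{proof}

\begin{remark}
For general graphs, $g_r$ cannot be replaced by anything below $\log b$, where $r\ge8$ and $b=\lfloor r/2\rfloor-2$. Let $K=j^2$ be large and take the vertex set $\mathbb Z_K\times[b]^K$. Join $(i,w)$ to $(i+1,w')$ in colour $i$ whenever $w$ and $w'$ agree outside coordinate $i$. On each set $\mathbb Z_K\times\{w\}$ add a $j\times j$ grid in which consecutive residues are not adjacent, and rainbow-connect these grids with a common set of $2j$ new colours. The maximum degree is $2b+4\le r$. To get from $(i,w)$ to $(i',w')$, go once around $\mathbb Z_K$ to $(i,w')$ and then use a grid. So $K+2j=(1+o(1))\log n/\log b$ colours suffice.
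\end{remark}

\subsection{The colouring lemma}

We first fix the parameters for Theorem \ref{upper}. Write $d=r-1$. The elementary inequality $\log d>2\frac{d-1}{d+1}$ is equivalent to $(1-\frac1d)\log d<2h_r$. Fix any $\epsilon>0$ so small that $(1+\epsilon)(1-\frac1d)\log d<2h_r$. Implied constants may depend on $r$ and $\epsilon$, and $n$ is always assumed to be large. Let $\omega=(\log\log n)^{1/4}$ and
$$q=\left\lceil\frac{(1+\epsilon)\log n}{h_r}\right\rceil,\qquad
k=\left\lfloor\log_d\frac{\log n}{\omega^2}\right\rfloor,\qquad
t=\left\lceil\frac{\log n}{\omega}\right\rceil,$$
$$m=\left\lfloor\left(1-\frac1d\right)\frac q2\right\rfloor,\qquad
s=\left\lfloor\log_d\frac{d^{2m}}{16rn}\right\rfloor,\qquad
N=rd^{k-1},\qquad \Delta=3d^k.$$
Both $N$ and $\Delta$ are $\Theta(\omega^{-2}\log n)$, and $d^t=n^{o(1)}$. By the choice of $\epsilon$, there is a constant $\eta>0$ with
\begin{equation}\label{small}
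d^{t+m}\le n^{1-2\eta}.
\end{equation}
For $0\le j\le2m+1$, define
$$p_j=\prod_{i=0}^{j-1}\left(1-\frac{2t+i}q\right).$$
Every factor here is at least $\frac1{2d}$. Since $t=o(q)$, for $L\in\{2m,2m+1\}$ we have
$$\log\left(d^{2m}p_L\right)=q\left(1-\frac1d\right)\log d+q\int_{1/d}^1\log z\,\mathrm dz+o(q)=h_rq+o(q).$$
Therefore $d^sp_L=n^{\epsilon+o(1)}$. Together with \eqref{small}, this gives
\begin{equation}\label{firstmoment}
p_L\ge d^{-s},\qquad d^s\ge n^{\epsilon/2},\qquad s<m.
\end{equation}

Next we describe the subgraphs in which rainbow paths will be found. Roots of trees have depth $0$, and each vertex counts as its own ancestor and descendant.

A \emph{bundle} between $u$ and $v$ consists of two vertex-disjoint trees of depth $m$, rooted at $u$ and $v$, and at least $d^s/8$ further edges called \emph{links}. Every vertex of the trees has at most $d$ children. Every link joins a vertex of depth $m$ in one tree to a vertex of depth $m$ in the other, and so determines a path of length $2m+1$ from $u$ to $v$, called a \emph{strand}. We require that each vertex of depth $s$ in either tree lies on at most one strand.

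A \emph{frame} for a pair of vertices $x,y$ consists of two vertex-disjoint trees $T_x$ and $T_y$ of depth $t$, rooted at $x$ and $y$, with the following properties.
\begin{enumerate}
\item[(F1)] Each of the trees has at least $0.95N$ vertices of depth $k$, and every vertex of depth $i$ with $k\le i<t$ has $d$ children.
\item[(F2)] There is a set $X$ of at most $\log^3n$ vertices such that any $u\in T_x\setminus X$ and $v\in T_y\setminus X$ of depth $t$ are joined by a bundle $B(u,v)$ which meets $T_x\cup T_y$ only in $u$ and $v$. The bundles $B(u,v)$ and $B(u',v')$ are vertex-disjoint whenever $u\ne u'$ and $v\ne v'$.
\end{enumerate}

\begin{lemma}\label{colouring}
The edges of any $r$-regular graph of order $n$ can be coloured with $q$ colours so that there is a rainbow path between every two vertices which are at distance at most $k$ or have a frame.
\end{lemma}

\begin{proof}
Call two distinct edges \emph{close} if some path of length at most $k$ contains both. Each edge is close to at most $\Delta<q$ others. Hence there are $q$-colourings in which close edges have different colours, and we choose one of them uniformly at random. Every path of length at most $k$ is then rainbow.

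Given the colours of all other edges, the colour of an edge $f$ is uniform on a set of size at least $q-\Delta$. By averaging, for every colour $c$,
\begin{equation}\label{spread}
\pr{f\text{ has colour }c\mid\text{the colours of any given set of other edges}}\le\frac1{q-\Delta}.
\end{equation}

Fix a pair $x,y$ together with a frame. It suffices to show that $x$ and $y$ are joined by a rainbow path with probability $1-o(n^{-2})$. For a non-root vertex $w$ of $T_x$ or $T_y$, let $\chi(w)$ be the colour of the edge from $w$ to its parent. Call vertices $u\in T_x$ and $v\in T_y$ of the same depth $i$ \emph{compatible} if their $2i$ non-root ancestors have distinct values of $\chi$.

\medskip\noindent\textbf{Claim 1.} There are always at least $N/10$ disjoint compatible pairs of depth $k$.
\medskip

This is a variant of the tree lemmas of \cite{dft} (see \cite{molloy} for earlier work on $r=3$). Using all $r$ branches at the roots lets us treat every $r\ge3$ at once.

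Let $f_x(c)$ be $1/N$ times the number of vertices of depth $k$ in $T_x$ having an ancestor $w$ with $\chi(w)=c$, and define $f_y$ likewise. No colour repeats along a path of length $k$. Hence the number of incompatible pairs of depth $k$ is at most
$$N^2\sum_cf_x(c)f_y(c)\le N^2\|f_x\|_2\|f_y\|_2.$$
There are at most $rd^{i-1}$ vertices $w$ of depth $i$, and each contributes at most $1/(rd^{i-1})$ to $f_x(\chi(w))$. Let $j=\lfloor k/2\rfloor$ and write $f_x=f'+f''$, where $f'$ collects the contributions from depths at most $j$. The values of $\chi$ at these depths are all distinct, so
$$\|f'\|_2^2\le\sum_{i\ge1}\frac1{rd^{i-1}}=\frac d{d^2-1}\le\frac23.$$
For $j<i\le k$, vertices of depth $i$ with a common ancestor of depth $i-j$ have distinct values of $\chi$. So a colour $c$ occurs at most $rd^{i-j-1}$ times at depth $i$, and this depth contributes at most $d^{-j}$ to $f''(c)$. Thus $f''(c)\le kd^{-j}$. Also $\sum_cf''(c)\le k$, whence $\|f''\|_2^2\le k^2d^{-j}=o(1)$.

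The same estimates hold for $f_y$. By (F1), at least $(0.95^2-\frac23-o(1))N^2\ge N^2/5$ pairs are compatible. Each vertex is in at most $N$ of them, so a maximal family of disjoint compatible pairs has at least $N/10$ members.

\medskip\noindent\textbf{Claim 2.} With probability $1-o(n^{-2})$, there are at least $(3/2)^{t-k}$ disjoint compatible pairs of depth $t$.
\medskip

Reveal the colours in the two trees level by level, starting from Claim 1. Suppose that $k\le i<t$ and that we have found $M\ge(3/2)^{i-k}N/10$ disjoint compatible pairs of depth $i$. For each pair, match the $d$ children of one vertex with the $d$ children of the other. Reveal the colours of these $dM$ new pairs one pair at a time.

By \eqref{spread}, whatever has been revealed before, a new pair is incompatible with probability at most $\frac{4i+1}{q-\Delta}\le\frac{5i}q$. So the probability that at least a quarter of the new pairs are incompatible is at most
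$$2^{dM}(5i/q)^{dM/4}=(80i/q)^{dM/4}.$$
If $i\le\sqrt q$, this is $\exp(-\Omega(N\log q))=\exp(-\Omega(\omega^2\log n))$. If $i>\sqrt q$, then $M\ge\log^2n$ and $80i/q\le80t/q\le\frac12$, so it is $\exp(-\Omega(\log^2n))$. Outside this event we get at least $3dM/4\ge3M/2$ disjoint compatible pairs of depth $i+1$. A union bound over $i$ proves the claim.

\medskip\noindent\textbf{Claim 3.} Let $B$ be a bundle and let $C$ be a set of $2t$ colours. Condition on the colours of all edges outside $B$. Then with probability at least $e^{-O(\Delta)}$, some strand of $B$ is rainbow and avoids $C$.
\medskip

Let $L=2m+1$ be the number of edges in a strand, and let $K\ge d^s/8$ be the number of strands. Denote by $A_P$ the event that the strand $P$ is rainbow and avoids $C$, and by $Z$ the number of these events that occur.

Reveal the colours on $P$ one by one. If the first $i$ are distinct and lie outside $C$, the next one has to avoid exactly $2t+i$ colours. By \eqref{spread}, it does so with probability between
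$$1-\frac{2t+i}{q-\Delta}\qquad\text{and}\qquad\frac{q-2t-i}{q-\Delta}.$$
As $q-2t-i\ge\frac q{2d}$, both bounds are of the form $\left(1-\frac{2t+i}q\right)e^{O(\Delta/q)}$. Hence $\pr{A_P}\ge e^{-O(\Delta)}p_L$, and by \eqref{firstmoment},
\begin{equation}\label{mean}
\ex Z\ge e^{-O(\Delta)}Kp_L\ge e^{-O(\Delta)}.
\end{equation}

Two distinct strands $P$ and $P'$ share their first $a$ edges and their last $b$ edges, for some $0\le a,b<s$, and no other edges. Revealing first $P$ and then the remaining $L-a-b$ edges of $P'$, we get in the same way
$$\pr{A_P\cap A_{P'}}\le e^{O(\Delta)}\,\frac{p_L^2}{p_{a+b}}.$$
Let $i=\max\{a,b\}$. The factors defining $p_j$ are decreasing, so $p_j\ge p_L^{j/L}$ for $j\le L$. Using \eqref{firstmoment} and $2s\le L$, we obtain
$$p_{a+b}\ge p_{2i}\ge p_L^{2i/L}\ge d^{-2is/L}\ge d^{-i}.$$
On the other hand, $P'$ passes through one of the two vertices of depth $i$ on $P$. Each of these has at most $d^{s-i}$ descendants of depth $s$, and so lies on at most $d^{s-i}$ strands. Therefore
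$$\ex Z^2\le\ex Z+e^{O(\Delta)}Kp_L^2\sum_{i=0}^{s-1}2d^{s-i}d^i\le\ex Z+16s\,e^{O(\Delta)}(Kp_L)^2.$$
By \eqref{mean} and $\log s=o(\Delta)$, the right-hand side is at most $e^{O(\Delta)}(\ex Z)^2$. The claim follows from $\pr{Z>0}\ge(\ex Z)^2/\ex Z^2$.

\medskip
To finish, condition on any colouring of $T_x\cup T_y$ for which the conclusion of Claim 2 holds. After discarding the pairs that meet $X$, we still have $e^{\Omega(t)}$ disjoint compatible pairs $(u,v)$ of depth $t$, and their bundles are disjoint. Apply Claim 3 to these bundles in turn, taking for $C$ the $2t$ colours on the tree paths from $x$ to $u$ and from $y$ to $v$. A single success gives a rainbow path from $x$ to $y$. Since $\Delta=o(t)$, the probability of no success is at most
$$\left(1-e^{-O(\Delta)}\right)^{e^{\Omega(t)}}\le\exp\left(-e^{\Omega(t)}\right)=o(n^{-2}).$$
This proves the lemma.
\end{proof}

\subsection{Random regular graphs}

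We use the pairing model. Each of the $n$ vertices receives $r$ points, the points are matched uniformly at random, and each matched pair becomes an edge. Loops and double edges count as cycles. We need three standard facts, for which see \cite{wormald}. An event which holds whp in this model holds whp in $G_{n,r}$. The expected number of cycles of any fixed length is bounded. Finally, $G_{n,r}$ is whp connected.

Call a vertex \emph{exceptional} if the vertices within distance $5$ of it span a cycle. Such a vertex is within distance $5$ of a cycle of length at most $11$. By Markov's inequality, whp there are at most $\log\log n$ exceptional vertices.

\begin{lemma}\label{frames}
Whp every two non-exceptional vertices of $G_{n,r}$ at distance greater than $k$ have a frame.
\end{lemma}

\begin{proof}
Fix $x\ne y$. We show that in the pairing model this pair violates the statement with probability $o(n^{-2})$.

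Grow two trees by a simultaneous breadth-first search from $x$ and $y$. In round $i=0,\dots,t+m-1$, expose one by one the partners of the unpaired points at the vertices of depth $i$. If the partner belongs to an undiscovered vertex, that vertex becomes a child of the current one. Otherwise we say that a \emph{collision} occurs and that both its points are \emph{wasted}. The points wasted in round $i$ lie at depth $i$ or $i+1$.

Rounds $0,\dots,t-1$ involve $n^{o(1)}$ exposures, each of which is a collision with conditional probability at most $n^{-1+o(1)}$. So these rounds contain three or more collisions with probability at most $n^{-3+o(1)}$. In general, round $i$ involves at most $2rd^i$ exposures, and by \eqref{small} each is a collision with conditional probability at most $n^{-\eta}$. A binomial variable $Y$ satisfies $\pr{Y\ge z}\le e^{-z}$ for $z\ge7\ex Y$, see \cite[Corollary 2.4]{jlr}. Hence, with probability $1-o(n^{-2})$,
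\begin{enumerate}
\item[(i)] rounds $0,\dots,t-1$ contain at most two collisions in total, and
\item[(ii)] every round $i$ contains at most $\log^2n+14rd^in^{-\eta}$ collisions.
\end{enumerate}
Condition on an outcome of the search satisfying (i) and (ii). If a point at depth at most $4$ is wasted, then $x$ or $y$ is exceptional, or their distance is at most $10\le k$, and there is nothing to prove. So we may assume that all wasted points lie at depth at least $5$.

\medskip\noindent\textbf{The trees.} Cut the two search trees at depth $t$. Delete each vertex of depth $k$, with all its descendants, if one of its descendants of depth less than $t$ has a wasted point. Call the resulting trees $T_x$ and $T_y$.

Without wasted points, each tree would have $N$ vertices of depth $k$. By (i), at most four points are wasted at depths less than $t$. A wasted point at depth $j$ with $5\le j<k$ costs at most $d^{k-j-1}\le N/96$ vertices of depth $k$, and one with $k\le j<t$ costs at most one. Thus (F1) holds.

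\medskip\noindent\textbf{The set $X$.} Call a vertex of depth $t+m$ in the search trees \emph{intact} if it has no wasted point, so that $d$ of its points are still unpaired. Without wasted points, each vertex of depth $t$ would have $d^m$ intact descendants. A wasted point at depth $j\ge t$ affects just one vertex of depth $t$, and lowers this number by at most $d^{t+m-j}$. By (ii), the total loss over all vertices of depth $t$ is at most
$$\sum_{i=t-1}^{t+m-1}2\left(\log^2n+14rd^in^{-\eta}\right)d^{t+m-i}=O\left(d^m\log^2n\right),$$
where we used $md^tn^{-\eta}=o(1)$. Let $X$ be the set of vertices of depth $t$ with fewer than $d^m/2$ intact descendants. Then $|X|=O(\log^2n)$.

\medskip\noindent\textbf{The bundles.} Fix $u\in T_x\setminus X$ and $v\in T_y\setminus X$ of depth $t$. The two trees of $B(u,v)$ will be the subtrees of the search trees rooted at $u$ and $v$. This guarantees the disjointness conditions in (F2), and it remains to find the links.

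The unexposed part of the pairing is uniformly random. We expose at most $\lfloor d^m/8\rfloor$ more pairs, stopping as soon as we have at least $d^s/8$ links. Call an intact descendant of $u$ or $v$ \emph{available} if it still has $d$ unpaired points and its ancestor of depth $t+s$ lies on no strand found so far. Until we stop, each of $u$ and $v$ has at least
$$\frac{d^m}2-2\cdot\frac{d^m}8-\frac{d^s}8\cdot d^{m-s}=\frac{d^m}8$$
available descendants. In each step, expose the partner of an unpaired point at an available descendant of $u$. If the partner belongs to an available descendant of $v$, declare the new edge a link. This happens with conditional probability at least $\frac{d^m}{8rn}$.

The binomial distribution with parameters $\lfloor d^m/8\rfloor$ and $\frac{d^m}{8rn}$ has mean at least $(1-o(1))d^s/4$, by the definition of $s$. By Chernoff's bound and \eqref{firstmoment}, the probability that no bundle $B(u,v)$ of this form exists is at most $\exp(-\Omega(n^{\epsilon/2}))$. A union bound over $u$ and $v$ gives (F2).
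\end{proof}

\begin{proof}[Proof of Theorem \ref{upper} for edges]
Whp $G=G_{n,r}$ is connected, has at most $\log\log n$ exceptional vertices, and satisfies Lemma \ref{frames}. Lemma \ref{colouring} then gives a $q$-colouring with a rainbow path between every two non-exceptional vertices. As in \cite{dft}, we deal with the other vertices by giving each edge at an exceptional vertex a new colour of its own. Rainbow paths remain rainbow.

Given any $x$ and $y$, let $x'$ and $y'$ be non-exceptional vertices nearest to $x$ and $y$ respectively. Shortest paths from $x$ to $x'$ and from $y'$ to $y$ use only recoloured edges. Together with a rainbow path from $x'$ to $y'$, they form a connected subgraph whose edges have distinct colours. This subgraph contains a path from $x$ to $y$. Hence $rc(G)\le q+r\log\log n$, and $\epsilon$ can be taken arbitrarily small.
\end{proof}

\section{Vertex rainbow connectivity}

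For a graph whose vertices are coloured with $q$ colours, let $W_\ell$ be the number of directed paths on $\ell$ vertices in which all $\ell$ vertices have distinct colours. Suppose that the maximum degree is at most $r$ and that the colouring is rainbow-connecting. Each path counted by $W_\ell$ is the interior of at most $r^2$ paths, so
\begin{equation}\label{interior}
n(n-1)\le rn+r^2\sum_{\ell=1}^qW_\ell.
\end{equation}

\begin{proof}[Proof of Theorem \ref{moore} for vertices]
We show that $W_\ell$ obeys the bound of Lemma \ref{count}. This is clear for $W_1=n$. For $\ell\ge2$ and a path $P=v_1\dots v_\ell$ counted by $W_\ell$, let $S_i$ be the set of colours of $v_1,\dots,v_i$. For $1<i<\ell$, let $a_i$ be the number of neighbours of $v_i$ with colour outside $S_i$, and let $b_i$ be the number with colour in $S_{i-1}$. Again these are positive integers with $a_i+b_i\le r$.

Generating $P$ forwards from its first edge gives $\sum_P\prod_ia_i^{-1}\le rn$. Since $v_i$ and $S_i$ determine $S_{i-1}$, we can also generate $P$ backwards from its last edge and $S_\ell$, which gives $\sum_P\prod_ib_i^{-1}\le rn\binom q\ell$. The Cauchy--Schwarz inequality yields $W_\ell\le rn\left(\mu^\ell\binom q\ell\right)^{1/2}$. Now \eqref{interior} implies $n-1\le r+r^3\sqrt q\,e^{g_rq}$ for $q=rvc(G)$, and the result follows.
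\end{proof}

\subsection{Expanders}

On a good expander, a random walk is not much more likely to see distinct colours than a sequence of independent vertices. To prove this, we split the transition matrix into its rank-one part and a small remainder. This is a standard device in the study of expander walks, see e.g.~\cite{cpt}.

\begin{lemma}\label{walks}
Let $G$ be an $(n,r,\lambda)$-graph with $1\le\lambda\le r$, and let $\theta=(\lambda/r)^{1/4}$. For every colouring of its vertices with $q$ colours and every $1\le\ell\le q$,
$$W_\ell\le n\,r^{q-1}\,\frac{q!}{q^q}\,e^{5\theta q/2}.$$
\end{lemma}

\begin{proof}
For a polynomial $f$ in $z_1,\dots,z_q$, let $\sqf f$ be the sum of the absolute values of the coefficients of its square-free monomials. Then $\sqf{f+g}\le\sqf f+\sqf g$ and $\sqf{fg}\le\sqf f\sqf g$.

Let $A$ be the adjacency matrix of $G$, and let $\mathbf u$ be the vector with all entries $n^{-1/2}$. We can write $A/r=\mathbf u\mathbf u^{T}+R$, where $R$ has operator norm at most $\theta^4$. Let $D$ be the diagonal matrix whose entry at a vertex of colour $c$ is $z_c$, and put
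$$F=\mathbf u^TD\,\big((A/r)D\big)^{\ell-1}\mathbf u.$$
The polynomial $nr^{\ell-1}F$ enumerates the walks on $\ell$ vertices according to their colours. A walk with distinct colours is a path, so $W_\ell=nr^{\ell-1}\sqf F$.

Expand $F=\sum_{I\subseteq[\ell-1]}F_I$, where in $F_I$ the $i$th copy of $A/r$ is replaced by $R$ if $i\in I$, and by $\mathbf u\mathbf u^T$ otherwise. Fix $I$. Let $a\le2|I|$ be the number of copies of $D$ which stand next to a copy of $R$, and let $b=\ell-a$. The matrices $\mathbf u\mathbf u^T$ cut $F_I$ into a product of scalars. Each of the $b$ remaining copies of $D$ gives a factor $\Lambda=\mathbf u^TD\mathbf u=\sum_c\pi_cz_c$, where $\pi_c$ is the proportion of vertices of colour $c$. Thus $F_I=\Lambda^bQ$, where $Q$ is homogeneous of degree $a$.

If $|z_c|=1$ for all $c$, then $D$ is unitary and so $|Q|\le\theta^{4|I|}$. By Parseval's identity, the squares of the coefficients of $Q$ sum to at most $\theta^{8|I|}$. There are $\binom qa\le\theta^{-a}(1+\theta)^q$ square-free monomials of degree $a$, so
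$$\sqf Q\le\theta^{4|I|-a/2}\,e^{\theta q/2}.$$
By Maclaurin's inequality, the $b$th elementary symmetric function of $\pi_1,\dots,\pi_q$ is at most $\binom qbq^{-b}$. Since $(\theta q)^j/j!\le e^{\theta q}$ for every $j\ge0$, we get
$$\sqf{\Lambda^b}\le b!\binom qbq^{-b}=\frac{q!}{q^q}\cdot\frac{q^{q-b}}{(q-b)!}\le\frac{q!}{q^q}\,\theta^{-(q-\ell)-a}\,e^{\theta q}.$$
Multiply the two estimates, and use $4|I|-\frac32a\ge|I|$ and $\frac1r\le\theta\le1$. This gives
$$\sqf{F_I}\le\frac{q!}{q^q}\,r^{q-\ell}\,e^{3\theta q/2}\,\theta^{|I|}.$$
The lemma follows because $\sum_I\theta^{|I|}=(1+\theta)^{\ell-1}\le e^{\theta q}$.
\end{proof}

\subsection{Random regular graphs}

Lemma \ref{frames} makes no mention of colours, so only the colouring lemma has to be adapted.

\begin{lemma}\label{vcolouring}
Lemma \ref{colouring} also holds for vertex colourings.
\end{lemma}

\begin{proof}
Call two distinct vertices close if their distance is at most $k$. Each vertex is close to at most $r(1+d+\dots+d^{k-1})\le\Delta$ others. Choose uniformly a $q$-colouring in which close vertices have different colours. Then paths of length at most $k$ are rainbow, and \eqref{spread} holds with vertices in place of edges.

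For a non-root vertex $w$ of $T_x$ or $T_y$, let $\chi(w)$ now be the colour of $w$ itself. The proofs of Claims 1 and 2 use only \eqref{spread} and the fact that $\chi$ distinguishes non-root vertices at distance at most $k$ in the same tree. So they apply unchanged.

In Claim 3, condition on the colours of the two roots of $B$ and of all vertices outside $B$. Let $A_P$ be the event that the $L=2m$ internal vertices of the strand $P$ have distinct colours, none of them in $C$. The inequalities \eqref{firstmoment} hold for this $L$ too. Two strands which share exactly their first $a$ and last $b$ edges share exactly $a+b$ internal vertices, so both moment estimates are as before.

Finally, the internal vertices of the path from $x$ to $y$ through a strand of $B(u,v)$ are the $2t$ non-root ancestors of $u$ and $v$ and the internal vertices of the strand. Hence the last step of the proof also carries over.
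\end{proof}

\begin{proof}[Proof of Theorem \ref{upper} for vertices]
Let $G=G_{n,r}$ have the three properties used in the edge case, and take the colouring from Lemma \ref{vcolouring}. Give a new colour of its own to every vertex which is exceptional or has an exceptional neighbour.

For any $x$ and $y$, define $x'$ and $y'$ as in the edge case. If $x'\ne x$, then all vertices of a shortest path from $x$ to $x'$, including $x'$, have been recoloured, and similarly for $y$. In the union of these two paths and a rainbow path from $x'$ to $y'$, the vertices other than $x$ and $y$ therefore have distinct colours. Hence $rvc(G)\le q+(r+1)\log\log n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expander}]
Take a rainbow-connecting vertex colouring of $G$, and now let $q=rvc(G)$ be its number of colours. By \eqref{interior}, Lemma \ref{walks} and Stirling's formula,
$$\log n\le\left(\log r-1+\tfrac52\theta\right)q+O(\log (q+1)),$$
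which is the first assertion.

Friedman \cite{friedman} proved that for every $\delta>0$, whp $G_{n,r}$ is an $(n,r,2\sqrt{r-1}+\delta)$-graph. So we may take $\lambda=\min\{r,2\sqrt r\}$, and then $\frac52\theta\le\frac52\cdot2^{1/4}r^{-1/8}<3r^{-1/8}$. This gives the lower bound on $rvc(G_{n,r})$. The upper bound follows from Theorem \ref{upper}, since $h_r>\log r-1$.
\end{proof}

\section*{Concluding remarks}

We have shown that whp $\log n/rc(G_{n,r})$ and $\log n/rvc(G_{n,r})$ lie between $h_r-o(1)$ and $g_r+o(1)$. We have not found their limits for any fixed $r$, or proved that the limits exist.

For large $r$, Theorem \ref{expander} identifies the second ratio as $\log r-1+O(r^{-1/8})$. For the first ratio, our results only place the constant term between $-1$ and $-\log2$. A first moment calculation, which we have not turned into a proof, suggests that $-1$ is not the answer for edges. It seems to pay to select a small proportion of the vertices, and to colour the edges at each of them with just two colours, drawn from a fixed list of disjoint pairs. It would be interesting to find the correct constant.

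\end{document}
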